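# An unbiased randomized measurement toolbox for Rydberg-atom quantum simulators with always-on interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that interactions acting during the basis rotations of a randomized measurement need not bias it. Let $J$ bound the total interaction strength of one atom, and let $T$ be the rotation time. When $JT$ is below a constant, a classical correction gives exactly unbiased estimators of all observables and subsystem purities. For a $k$-body observable, the worst-case second moment is within a factor $e^{O(JTk)}$ of that for ideal rotations. This holds for any number of atoms and includes untruncated dipolar interactions in one and two dimensions. For chains with finite-range interactions, we obtain exactly unbiased estimators with size-independent variance even when the drive is arbitrarily weak compared with $J$. In any geometry, and without knowing the couplings, a bias $\varepsilon$ costs a variance polylogarithmic in $1/\varepsilon$. The protocols use only a global drive and a static pattern of light shifts.

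## I. Introduction

Arrays of Rydberg atoms realize spin models with programmable geometry [1]. They are read out in a single basis, whereas energies, fidelities and entanglement require many. Randomized measurements (RMs) give access to these quantities from one data set, by rotating each qubit at random before the readout [2,3].

When the qubit involves Rydberg levels, the atoms keep interacting during the rotations. Notarnicola *et al.* [4] proposed an RM toolbox for this situation, based on a global microwave field and local light shifts. They keep the rotations short, process the data as if the interactions were absent, and support this with simulations of up to 14 atoms. Such local control has since been demonstrated [5], and RMs have been performed on an analog Rydberg processor [6]. Neglecting the interactions leaves a bias, generally of first order in $JT$, which further data cannot reduce.

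Several approaches address errors of this kind. Robust pulse sequences suppress them to a finite order when the drive is strong [7–9]. Robust shadow estimation assumes gate-independent noise or an accurate first layer of rotations [10,11], and interactions violate both assumptions. Brieger *et al.* [12] bound the bias caused by gate-dependent noise. Qin *et al.* [13] cancel gate-dependent noise classically if it does not map off-diagonal Pauli operators to diagonal ones. Exchange interactions do, and that method then requires additional gates. Closest to our approach, one can invert the measurement map actually implemented, after gate set tomography [14] or after an analog quench [15–17]. For an interacting array this map is exponentially large. We know of no earlier proof that its inverse has a sampling cost bounded uniformly in the system size.

In this work we obtain three results.

1. Below a constant threshold for $JT$, the bias can be removed exactly, from the same data and at nearly the ideal sampling cost (Theorem 1).
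2. For any drive strength and unknown couplings, the bias can be reduced to $\varepsilon$ at polylogarithmic cost in variance (Theorem 2).
3. In finite-range chains, the bias can be removed exactly for any drive strength (Theorem 3). This includes the Su-Schrieffer-Heeger (SSH) model of Ref. [4].

The proofs use the forest formula [18], a noncommutative form of the Gruber–Kunz induction for polymer gases [19], polynomial extrapolation as in error mitigation and Hamiltonian learning [20,21], and Araki's observation that operators in a chain grow only at their ends [22].

Section II develops the corrected toolbox. Section III gives the pulse sequences and treats weak drives. Section IV applies the results to the SSH chain and discusses the size of the constants.

## II. Local random unitaries in the presence of interactions

### A. Outcome probabilities

We set $\hbar=1$ and consider a set $\Lambda$ of $L$ qubits in a state $\rho$, with

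$$
H_{\rm int}=\sum_{i<j}h_{ij},\qquad \max_i\sum_{j\ne i}\|h_{ij}\|\le J. \tag{1}
$$

Each $h_{ij}$ is an arbitrary Hermitian operator on two atoms and may include static fields. The norm $\|\cdot\|$ is the operator norm. For $1/r^3$ couplings in one or two dimensions, $J$ can be chosen independent of $L$.

In each run, atom $m$ receives an independent uniform label $\xi_m\in\{-1,0,1\}$, which selects a single-atom pulse of duration $T$. Without interactions, this pulse followed by readout would measure $\sigma^{\xi_m}$. Here $\sigma^{-1},\sigma^0,\sigma^1$ are Pauli matrices along three orthogonal axes (see Sec. III B).

The readout at time $T$ gives $s_m=\pm1$. Each result is flipped independently with probability $(1-\eta)/2$, where $0<\eta\le1$. Asymmetric errors can be brought to this form by additional classical flips. We write $x_m=(\xi_m,s_m)$ and

$$
\Pi(x_S)=\bigotimes_{m\in S}\tfrac12\big(1+\eta s_m\sigma_m^{\xi_m}\big).
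$$

In the frame of the pulses, $h_{ij}$ becomes $\tilde h_{ij}(t)$. This operator has the same support and norm, and depends on the labels only through $\xi_i,\xi_j$. Let $\mathcal V^\xi$ be the Heisenberg evolution generated by $\sum\tilde h_{ij}(t)$ over $[0,T]$. A function $F$ of the data has mean $\mathbb E F=\mathrm{Tr}[\rho\,\Phi(F)]$, where

$$
\Phi(F)=3^{-L}\sum_xF(x)\,\mathcal V^\xi\big(\Pi(x)\big). \tag{2}
$$

We denote by $\Phi_0$ the same map without interactions.

### B. Unbiased estimation of arbitrary observables

All observables below are Hermitian. The usual classical-shadow estimator [3] is the linear map $\mathcal R$ with

$$
(\mathcal RP)(x)=\prod_{m\in S}\frac{3s_m}{\eta}\,\mathbf 1[\xi_m=a_m]
\quad\text{for}\quad P=\prod_{m\in S}\sigma_m^{a_m}.
$$

It satisfies $\Phi_0\mathcal R=\mathrm{id}$. Without interactions, its largest second moment over all states is the squared shadow norm

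$$
\|O\|_{\rm sh}^2=\big\|\Phi_0\big((\mathcal RO)^2\big)\big\|.
$$

This equals $(3/\eta^2)^k$ for a Pauli string of weight $k$. With interactions, $\mathcal RO$ estimates $MO$ instead of $O$, where $M=\Phi\mathcal R$.

**Theorem 1.** *Suppose that $g:=JT/\eta^2\le1/100$. Then $M$ is invertible. For every $O$ acting on $k$ atoms and every state, $F_O=\mathcal RM^{-1}O$ satisfies*

$$
\mathbb EF_O=\mathrm{Tr}[\rho O],\qquad \mathbb EF_O^2\le e^{60gk}\,\|O\|_{\rm sh}^2. \tag{3}
$$

*Moreover, $M^{-1}O=\sum_{j\ge0}O_j$, where $O_0=O$ and $O_j$ is a sum of terms on at most $k+j$ atoms. The truncated estimator $\mathcal R\sum_{j\le n}O_j$ obeys the same second-moment bound, and its bias is at most*

$$
2^k(80g)^{n+1}\|O\|_{\rm sh}. \tag{4}
$$

None of these bounds depends on $L$. By the median-of-means method [3], $O(e^{60gk}\max_O\|O\|_{\rm sh}^2\,\varepsilon^{-2}\log K)$ runs suffice to estimate $K$ such observables to accuracy $\varepsilon$ with high probability.

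The difficulty is that $M$ is not close to the identity in a large array. Its deviation grows with the weight of the operator it acts on, and each application increases that weight. We therefore compare the inverses for arrays that differ by one atom.

### C. Derivation

**Cluster expansion.** A *cluster* is a set $C$ of at least two atoms. Its weight is

$$
\tau(C)=\sum_{\text{trees on }C}\ \prod_{ij\in\text{tree}}2T\|h_{ij}\|.
$$

There are $n^{n-2}$ labelled trees on $n$ vertices. Summing over the atoms leaf by leaf gives

$$
\sum_{C\ni i,\ |C|=n}\tau(C)\le\frac{n^{n-2}}{(n-1)!}(2JT)^{n-1}.
$$

The prefactor is at most $e^{n-2}$. Hence, for $2eJTy<1$,

$$
\sum_{C\ni i}y^{|C|-1}\tau(C)\le\frac{2JTy}{1-2eJTy}. \tag{5}
$$

**Lemma 1.** *One has $\mathcal V^\xi=\sum_{\mathcal C}\prod_{C\in\mathcal C}v_C$, summed over all families $\mathcal C$ of disjoint clusters, including the empty family. The map $v_C$ acts on $C$, depends only on the labels in $C$, preserves Hermiticity, and annihilates the identity. Its norm is at most $\tau(C)$ with respect to both the operator norm and the normalized Hilbert–Schmidt norm $\|\cdot\|_2$.*

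*Proof.* The forest formula [18] states that a smooth function of variables $\mu_{ij}\in[0,1]$ satisfies

$$
f(1,\dots,1)=\sum_{\text{forests }\mathcal F}\int_{[0,1]^{\mathcal F}}du\,\Big(\prod_{ij\in\mathcal F}\partial_{ij}f\Big)\big(\mu^{\mathcal F}(u)\big).
$$

Here $\mu^{\mathcal F}_{ij}(u)$ is the smallest $u$ on the path from $i$ to $j$ in $\mathcal F$, and is zero if no path exists.

Apply this to the evolution generated by $\sum\mu_{ij}\tilde h_{ij}(t)$. Different trees of $\mathcal F$ are uncoupled, so each term factorizes. Define $v_C$ as the sum of the factors over all trees on $C$.

Each derivative $\partial_{ij}$ inserts $i[\tilde h_{ij}(t),\cdot]$ between unitary conjugations, with $t$ integrated over $[0,T]$. It contributes at most $2T\|h_{ij}\|$ in either norm. The evolution preserves Hermiticity and the identity for all $\mu$, which gives the remaining properties. ∎

Since the labels are independent and $\mathcal R$ is a product map,

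$$
M=\sum_{\mathcal C}\prod_{C\in\mathcal C}m_C,\qquad
m_CO=3^{-|C|}\sum_{x_C}(\mathcal RO)(x_C)\,v_C\big(\Pi(x_C)\big). \tag{6}
$$

The map $m_C$ is defined on operators on $C$ and extended by the identity elsewhere. It annihilates every operator that acts trivially on $C$.

**Second moments.** Let $\langle G\rangle_S$ be the uniform average of a function $G$ over $x_S$. For $G\ge0$,

$$
\|\Phi_0\langle G\rangle_S\|\le\|\Phi_0G\|\le2^{|S|}\,\|\Phi_0\langle G\rangle_S\|. \tag{7}
$$

The first inequality holds because $\Phi_0\langle G\rangle_S$ is the normalized partial trace of $\Phi_0G$ over $S$, tensored with the identity. The second follows from $\Pi(x_S)\le1$.

**Lemma 2.** *Let $g\le1/100$, $b=e^{4.5g}$ and $\kappa=\sqrt6/\eta$.*

*(a) If $G\ge0$ depends only on $x_B$, then $\|\Phi G\|\le b^{2|B|}\|\Phi_0G\|$.*

*(b) For every $O$ on $\Lambda$, $\|m_CO\|_{\rm sh}\le\kappa^{|C|}\tau(C)\|O\|_{\rm sh}$.*

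*Proof.* (a) Insert Lemma 1 into Eq. (2). A family $\mathcal C$ with union $W$ contributes

$$
3^{-|W|}\sum_{x_W}\Big[\bigotimes_{C\in\mathcal C}v_C\big(\Pi(x_C)\big)\Big]\otimes\Phi_0^{\Lambda\setminus W}\big(G(x_W,\cdot)\big).
$$

If some $C$ misses $B$, the sum over $s_C$ produces $v_C(1)=0$. Otherwise, the bracket is Hermitian with norm at most $\prod_C\tau(C)$, and the last factor is positive. The contribution therefore lies between $\pm\prod_C[2^{|C|}\tau(C)]\,\Phi_0\langle G\rangle_W$.

Assign each cluster to its first atom in $B$. Equations (5) and (7) then give

$$
\|\Phi G\|\le\Big(1+\frac{8JT}{1-4eJT}\Big)^{|B|}\|\Phi_0G\|\le e^{9g|B|}\|\Phi_0G\|.
$$

(b) First let $O=\sum_Po_PP$ act on $C$, and write $|P|$ for the weight of $P$. The functions $\mathcal RP$ are orthogonal under the uniform average, so

$$
\langle(\mathcal RO)^2\rangle_C=\sum_P(3/\eta^2)^{|P|}o_P^2. \tag{8}
$$

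By Eq. (6), $m_CO=\mathbb E_\xi\,v_C(\hat O_\xi)$. Here $\hat O_\xi=\sum_P3^{|P|}o_PP$, restricted to the strings whose axes match $\xi$. Since $\mathbb E_\xi\|\hat O_\xi\|_2^2=\sum_P3^{|P|}o_P^2$, Lemma 1 gives

$$
\|m_CO\|_2^2\le\tau(C)^2\langle(\mathcal RO)^2\rangle_C.
$$

Applying Eq. (8) to $m_CO$ yields

$$
\langle(\mathcal Rm_CO)^2\rangle_C\le(3/\eta^2)^{|C|}\tau(C)^2\langle(\mathcal RO)^2\rangle_C.
$$

For general $O$, the same inequality holds at each fixed $x_{\Lambda\setminus C}$, because $\mathcal R$ is a product map. Apply the positive map $\Phi_0$ and use both inequalities in Eq. (7). ∎

To keep track of supports, define the norm

$$
\|O\|_b=\inf\Big\{\sum_Bb^{|B|}\|O_B\|_{\rm sh}:\ O=\sum_BO_B,\ \ O_B\text{ acts on }B\Big\}.
$$

We use the same symbol for the induced norm on maps. Lemma 2 and the triangle inequality imply

$$
\big(\mathbb E(\mathcal RO)^2\big)^{1/2}\le\|O\|_b,\qquad \|m_C\|_b\le(b\kappa)^{|C|}\tau(C). \tag{9}
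$$

**Inversion.** The following is the Gruber–Kunz induction [19], arranged so that overlapping clusters need not commute.

**Lemma 3.** *Let $m_C$ be elements of a unital Banach algebra that commute for disjoint clusters. Let $M_S$ be the sum in Eq. (6) restricted to clusters in $S$. Suppose that $c\ge1$ and*

$$
\sum_{C\ni i}c^{|C|-1}\|m_C\|\le1-1/c\quad\text{for all }i. \tag{10}
$$

*Then every $M_S$ is invertible, and $\|M_S^{-1}M_{S\setminus A}\|\le c^{|A|}$ for all $A\subseteq S$.*

*Proof.* We use induction on $|S|$, starting from $M_\emptyset=1$. For $i\in S$, separating the cluster that contains $i$ gives

$$
M_S=M_{S\setminus i}(1+Q),\qquad Q=\sum_{i\in C\subseteq S}M_{S\setminus i}^{-1}M_{S\setminus C}\,m_C.
$$

The induction hypothesis and Eq. (10) give $\|Q\|\le1-1/c$. Thus $M_S$ is invertible and $\|M_S^{-1}M_{S\setminus i}\|\le c$. For nonempty $A$, choose $i\in A$ and multiply on the right by $M_{S\setminus i}^{-1}M_{S\setminus A}$. ∎

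*Proof of Theorem 1.* We may assume $g>0$. Replace $m_C$ by $z^{|C|-1}m_C$. We work in the Banach algebra of power series $\sum_jz^jK_j$ with norm $\sum_j\lambda^j\|K_j\|_b$, where $\lambda\ge1$.

By Eqs. (5) and (9), and since $b\le e^{0.045}$, the left side of Eq. (10) is at most

$$
\frac{12b^2\lambda gc}{1-2e\sqrt6\,b\lambda gc}\le\frac{13.2\,\lambda gc}{1-14\,\lambda gc}.
$$

Equation (10) therefore holds for both of the following choices.

- For $\lambda=1$ and $c=1/(1-21g)\le1.266$, the bound is below $20.4g$, whereas $1-1/c=21g$. Also, $c\le e^{24g}$.
- For $\lambda=1/(80g)$ and $c=1.7$, the bound is below $0.40$, whereas $1-1/c>0.41$.

Let $O$ act on $A$, with $|A|=k$. Clusters outside $A$ annihilate $O$, so $M_{\Lambda\setminus A}(z)O=O$. Hence

$$
\sum_jz^jO_j:=M(z)^{-1}O=M(z)^{-1}M_{\Lambda\setminus A}(z)\,O.
$$

Lemma 3 now gives

$$
\sum_j\lambda^j\|O_j\|_b\le(bc)^k\|O\|_{\rm sh}. \tag{11}
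$$

Setting $z=1$ shows that $M$ is invertible, and $\Phi(F_O)=MM^{-1}O=O$ proves unbiasedness.

With the first choice, $(bc)^2\le e^{57g}$. Equations (9) and (11) then give the second-moment bound, both for the full series and for its truncations. The bias of a truncation is at most $\sum_{j>n}\|O_j\|_b$. The second choice, for which $bc<2$, bounds this by Eq. (4).

Finally, write $M(z)=\sum_pz^pM^{(p)}$. Then

$$
O_j=-\sum_{p=1}^jM^{(p)}O_{j-p}. \tag{12}
$$

Each contributing cluster overlaps the support of the term it acts on, so it adds at most $|C|-1$ atoms. This proves the statement about supports. ∎

Equation (12) is also the algorithm. The maps $m_C$ follow recursively from Eq. (6) for isolated subsets of $C$, so order $n$ involves matrices on at most $k+n$ atoms. At fixed $k$ and $n$, the cost is polynomial in $L$.

If the interaction graph has bounded degree, only connected clusters contribute and there are $2^{O(k+n)}$ terms. A bias $\varepsilon\|O\|_{\rm sh}$ then requires $2^{O(k)}\mathrm{poly}(1/\varepsilon)$ operations, independently of $L$.

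### D. Purity estimation

For a subsystem $A$ of $k$ atoms, define the corrected snapshot

$$
\hat\rho_A(x)=2^{-k}\sum_{P\text{ on }A}F_P(x)\,P.
$$

Its mean is $\rho_A$. As in Refs. [3,23], let $\hat p_2$ be the average of $\mathrm{Tr}[\hat\rho_A(x)\hat\rho_A(x')]$ over all pairs among $N_U\ge2$ independent runs.

**Corollary.** *Under the assumption of Theorem 1, $\mathbb E\hat p_2=\mathrm{Tr}\rho_A^2$. For $\eta=1$,*

$$
\mathrm{Var}\,\hat p_2\le\frac{4\,(2e^{60g})^k\,\mathrm{Tr}\rho_A^2}{N_U}+\frac{2\,(8.5\,e^{120g})^k}{N_U(N_U-1)}. \tag{13}
$$

*Proof.* Unbiasedness follows from independence. The variance of a pair average is at most $4\zeta_1/N_U+2\zeta_2/[N_U(N_U-1)]$. Here $\zeta_2$ is the second moment of the summand, and $\zeta_1$ is that of its mean conditioned on one run.

This conditional mean is $F_{\rho_A}$. We bound it by Theorem 1 and the known inequality $\|O\|_{\rm sh}^2\le2^k\mathrm{Tr}_AO^2$ for $\eta=1$ [3,23].

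The summand is the corrected estimator of the swap operator on two uncoupled copies of the array. That system has the same $g$, and the swap acts on $2k$ atoms. The uncorrected estimator of the swap is $\prod_{m\in A}\frac12(1+9s_ms_m'\mathbf 1[\xi_m=\xi_m'])$. Its second moment is at most $(\frac13\cdot25+\frac23\cdot\frac14)^k=8.5^k$. Theorem 1 gives the second term. ∎

By Jensen's inequality, these bounds remain valid when each label pattern is repeated several times and its results are averaged.

## III. Proposal to implement the toolbox

### A. The model

We use the controls of Ref. [4]. Writing $X,Y,Z$ for the laboratory Pauli matrices and $n_m=(1+Z_m)/2$,

$$
H(t)=H_{\rm int}+\sum_m\Big[\frac{\Omega(t)}2X_m-\big(\Delta(t)-f(t)\delta_m\big)n_m\Big].
$$

The Rabi frequency $\Omega$, detuning $\Delta$ and envelope $f$ are global, and the pattern $\delta_m$ is fixed during a run. We choose $\delta_m=(\xi_m+1)\delta$ and $\Delta=f\delta$. Up to a constant, the detuning term is then $f\delta\sum_m\xi_mZ_m/2$. This three-level pattern is the one realized in Ref. [5].

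Our sequences have two steps. The light shifts first imprint phases $\varphi_m\propto\xi_m$, and a resonant global pulse of area $\theta$ follows. Without interactions, reading out $Z_m$ then measures

$$
\cos\theta\,Z_m+\sin\theta\,(\cos\varphi_m\,Y_m+\sin\varphi_m\,X_m). \tag{14}
$$

### B. Fast pulses

Take $\varphi_m=2\pi\xi_m/3$ and $\cos\theta=1/\sqrt3$. Two different axes in Eq. (14) have scalar product $\cos^2\theta-\frac12\sin^2\theta=0$. This is the magic-angle geometry familiar from nuclear magnetic resonance [24]. It gives exactly orthogonal axes at finite amplitudes, in time

$$
T=T_1+\frac{\arccos(1/\sqrt3)}{\Omega},\qquad T_1=\frac{2\pi}{3\delta}.
$$

Theorem 1 applies to this sequence.

The correction is needed already for two atoms with $h_{12}=\frac J2(X_1X_2+Y_1Y_2)$. To first order,

$$
MZ_1-Z_1=i\int_0^T\mathbb E_\xi\big[\tilde h_{12}(t),\sqrt3\,\sigma_1^{\xi_1}\big]\,dt.
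$$

Consider the coefficient of $Y_1X_2$. The second step does not contribute, because averaging over $\xi_2$ removes the transverse components of atom 2. In the first step, only the part $Z_1$ of $\sqrt3\,\sigma_1^{\xi_1}$ contributes, and each label average gives a factor $\chi(t)=\frac13[1+2\cos(\delta t)]$. The coefficient is

$$
J\int_0^{T_1}\chi(t)^2dt=\Big(\frac13+\frac{\sqrt3}{4\pi}\Big)JT_1.
$$

Thus the uncorrected estimator of $Z_1$ has a first-order bias for some states.

### C. Weak pulses

Suppose now that the Rabi frequency and the step $\delta$ are limited to $\omega$, with $0<\omega\le J$. A full rotation then takes longer than $1/J$, so we use incomplete rotations.

Fix $T_0\le1/(100J)$. In each run, draw the labels and two independent numbers $u,v$ uniformly from $[0,1]$. Apply the light shifts with $\delta=\omega$ for a time $t=vT_0$. Then apply the drive with $\Omega=u\omega$ for the same time, and read out. This distribution of settings does not depend on the observable.

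We extract Taylor coefficients from these data with polynomial weights. Let $\tilde P_n(v)=\sum_Dp_{nD}v^D$ be the shifted Legendre polynomials. They satisfy $\int_0^1\tilde P_n^2\,dv=1/(2n+1)$ and

$$
|p_{nD}|=\frac{(n+D)!}{(n-D)!\,D!^2}\le\frac{(n+1)^{2D}}{D!^2}.
$$

For $D<N$, set $K_{D,N}=\sum_{n=D}^{N-1}(2n+1)p_{nD}\tilde P_n$. Orthogonality gives $\int_0^1K_{D,N}(v)v^n\,dv=\delta_{nD}$ for all $n<N$. It also gives

$$
\|K_{D,N}\|_{L^2}\le\frac{N^{2D+1}}{D!^2}\le16^De^N,\qquad
\|K_{q,q+1}\|_{L^2}=\sqrt{2q+1}\binom{2q}q\le4^q. \tag{15}
$$

Here we used $N^D/D!\le4^De^{N/4}$ and $N\le e^{N/2}$.

Let $P$ be a string of laboratory Pauli matrices with nonempty support $S$, containing $n_X$ factors $X$ and $n_Y$ factors $Y$. Put $q=n_X+n_Y$ and $D=2n_X+3n_Y$. Define label weights

$$
f_Z=1,\qquad f_X(\xi)=\tfrac32\xi,\qquad f_Y(\xi)=6-9\xi^2.
$$

They satisfy $\mathbb Ef_X=\mathbb Ef_Y=\mathbb E[\xi f_Y]=0$, $\mathbb E[\xi f_X]=1$ and $\mathbb E[\xi^2f_Y]=-2$. Their second moments are at most 18. For $N>D$, our estimator is

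$$
G_{P,N}=\frac{K_{D,N}(v)\,K_{q,q+1}(u)}{(\omega T_0)^D}\prod_{m\in S}\frac{f_{P_m}(\xi_m)\,s_m}{\eta}.
$$

Since $s_m^2=1$, its root mean square $\|G_{P,N}\|_{\rm rms}$ is independent of the state. Equation (15), together with $D\le3|P|$ and $4\sqrt{18}<17$, gives

$$
\|G_{P,N}\|_{\rm rms}\le\Gamma^{|P|}\min\{e^N,\ N^{6|P|+1}\},\qquad
\Gamma=\frac{17}\eta\Big(\frac{16}{\omega T_0}\Big)^3. \tag{16}
$$

The Heisenberg generators of the two steps are

$$
\mathcal L_1=i\Big[H_{\rm int}+\frac\omega2\sum_m\xi_mZ_m,\ \cdot\ \Big],\qquad
\mathcal L_2=i\Big[H_{\rm int}+\frac{u\omega}2\sum_mX_m,\ \cdot\ \Big].
$$

With $Z_S=\prod_{m\in S}Z_m$, we expand

$$
e^{t\mathcal L_1}e^{t\mathcal L_2}Z_S=\sum_nt^nW_n,\qquad
W_n=\sum_{j=0}^n\frac{\mathcal L_1^j\mathcal L_2^{n-j}Z_S}{j!\,(n-j)!}.
$$

**Lemma 4.** *One has $\mathbb EG_{P,N}=\mathrm{Tr}[\rho(P+E_{P,N})]$, where the Hermitian operator $E_{P,N}$ satisfies, in any norm $\|\cdot\|_*$,*

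$$
\|E_{P,N}\|_*\le\|G_{P,N}\|_{\rm rms}\ \max_{\xi,u}\sum_{n\ge N}T_0^n\|W_n\|_*.
$$

*Proof.* At fixed settings, the mean of $\prod_{m\in S}(s_m/\eta)$ is $\sum_nt^n\mathrm{Tr}[\rho W_n]$. Among the terms with $n<N$, the average over $v$ retains only $n=D$.

The operator $W_D$ is homogeneous of degree $D$ in the $h_{ij}$, the $\omega\xi_m$ and $\omega u$. A monomial survives the remaining averages only if it contains $\xi_m$ at least once for each factor $X_m$ of $P$, at least twice for each factor $Y_m$, and $u$ at least $q$ times. These requirements already use degree $n_X+2n_Y+q=D$. The surviving monomial therefore contains no interaction.

We can thus read off its coefficient from Eq. (14), with $\theta=u\omega t$ and $\varphi_m=\xi_m\omega t$. The three types of site contribute $\theta\varphi_mX_m$, $-\theta\varphi_m^2Y_m/2$ and $Z_m$. Averaging with the weights gives exactly $P$. The terms with $n\ge N$ define $E_{P,N}$, and the triangle and Cauchy–Schwarz inequalities bound them. ∎

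**Theorem 2.** *Let $H_{\rm int}$ be any static Hamiltonian satisfying Eq. (1). For a string $P$ of weight $k\ge1$ and $0<\varepsilon<1$, take $N=\lceil k\ln(2\Gamma)+\ln(1/\varepsilon)\rceil$. Then*

$$
|\mathbb EG_{P,N}-\mathrm{Tr}[\rho P]|\le\varepsilon,\qquad \mathbb EG_{P,N}^2\le\Gamma^{2k}N^{12k+2}.
$$

*The estimator requires no knowledge of the couplings beyond the bound $J$.*

*Proof.* Note that $N>3k\ge D$. Acting on an operator supported on $p$ atoms, either generator produces terms supported on at most $p+1$ atoms. Their total norm is at most $(2J+\omega)p\le3Jp$ times the original norm. Thus

$$
\|W_n\|\le\frac{2^n}{n!}(3J)^n\,k(k+1)\cdots(k+n-1)\le2^{k-1}(12J)^n.
$$

Since $12JT_0<e^{-2}$, the sum in Lemma 4 is at most $2^ke^{-2N}$. By Eq. (16), the bias is at most $(2\Gamma)^ke^{-N}\le\varepsilon$, and the second moment is as stated. ∎

### D. Exact estimation in chains at any drive strength

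When the couplings are known, the residual $E_{P,N}$ is a known observable. We can estimate it from the same data, subtract it, and repeat. Each round involves larger operators, which cost more to measure. In a chain the iteration nevertheless converges.

**Theorem 3.** *Let the atoms form a chain with known static couplings, and $h_{ij}=0$ for $|i-j|>r$. Use the protocol of Sec. III C with any $0<\omega\le J$ and $T_0=1/(200rJ)$. Put $w=4\Gamma^2$ and $\beta=(2w)^r$. Every observable $O$ acting on $k\ge1$ atoms, at arbitrary positions, has an estimator $F_O$ such that, for every state and every $L$,*

$$
\mathbb EF_O=\mathrm{Tr}[\rho O],\qquad \mathbb EF_O^2\le(44\,w\,e^\beta)^{2k}\,\|O\|^2. \tag{17}
$$

*Proof.* Fix $k$, and call a set of atoms *admissible* if it is a union of at most $k$ intervals. For any Pauli string $P$, let $\ell(P)\ge|P|$ be the smallest size of an admissible set containing its support. Define

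$$
\Big\|\sum_Pa_PP\Big\|_w=\sum_P|a_P|\,w^{\ell(P)}.
$$

By the Cauchy–Schwarz inequality, an operator $O'$ on an admissible set of size $p$ satisfies

$$
\|O'\|_w\le(2w)^p\|O'\|. \tag{18}
$$

Apply either generator to such an operator. The terms inside the set have total norm at most $3Jp\|O'\|$. An interaction leaving the set must start on one of at most $2rk$ atoms near the ends of its intervals. These terms have total norm at most $4rkJ\|O'\|$, and each is supported on an admissible set of size at most $p+r$.

Start from a smallest admissible set for $P\ne1$, of size $\ell=\ell(P)$. During $n$ applications, the size stays at most $\ell+rn$. Equation (18) therefore gives

$$
\|W_n\|_w\le(2w)^\ell\,\frac{2^n}{n!}\,\big[3J(\ell+rn)+4rkJ\beta\big]^n.
$$

The large factor $\beta$ multiplies the fixed number $k$, and not $\ell$ or $n$. This is where one dimension matters.

Now use $y^n/n!\le(6rJ)^ne^{y/(6rJ)}$ and $12\sqrt e/200<e^{-2}$. We find

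$$
\sum_{n\ge N}T_0^n\|W_n\|_w\le2\,(4w)^\ell e^{k\beta-2N}.
$$

For each $P\neq1$, choose $N_P=\lceil\ell(P)\ln(4\Gamma)+k\beta+\ln4\rceil$, which exceeds $D$. Lemma 4 and Eq. (16) yield

$$
\|E_{P,N_P}\|_w\le\tfrac12w^{\ell(P)},\qquad
\|G_{P,N_P}\|_{\rm rms}\le4e^{k\beta+1}w^{\ell(P)}. \tag{19}
$$

Define linear maps by $\mathcal GP=G_{P,N_P}$ and $\mathcal EP=E_{P,N_P}$, with $\mathcal G1=1$ and $\mathcal E1=0$. Then $\mathcal GO'$ has mean $\mathrm{Tr}[\rho(1+\mathcal E)O']$ for every $O'$. By Eq. (19), $\mathcal E$ has norm at most $1/2$ with respect to $\|\cdot\|_w$. Consequently,

$$
F_O=\mathcal G\sum_{j\ge0}(-\mathcal E)^jO
$$

converges and is unbiased, with $\|F_O\|_{\rm rms}\le8e^{k\beta+1}\|O\|_w$. The support of $O$ is itself admissible, so $\|O\|_w\le(2w)^k\|O\|$. Since $16e<44$, Eq. (17) follows. ∎

## IV. Illustration with the SSH model

### A. Model and measured quantities

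The chain studied in Ref. [4] has XY couplings of magnitude $0.484$ and $0.18$ MHz on alternating bonds, and $0.04$ MHz between third neighbors. It has range $r=3$, so Theorem 3 applies at these couplings for any available drive amplitude. Theorem 1 applies once the pulses are fast enough, and also allows the full dipolar tail.

The first quantity of interest is the subsystem purity, which distinguishes the two dimerized phases. Theorem 1 leads to Eq. (13). With the estimators of Theorem 3, the same pair average is exactly unbiased, with variance at most $e^{O(k)}/N_U$ uniformly in $L$.

The second is the Hamiltonian variance, which tests the preparation of an eigenstate. Write $H=H_{\rm int}$ and $E_0=\sum_{i<j}\|h_{ij}\|$. The operator $H^2$ is a sum of Hermitian terms on at most four atoms, whose norms sum to at most $E_0^2$. Estimate $H$ and $H^2$ term by term. For two independent runs,

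$$
F_{H^2}(x)-F_H(x)F_H(x')
$$

is an unbiased estimator of $\langle H^2\rangle-\langle H\rangle^2$.

Equations (7) and (8) give $\|O\|_{\rm sh}\le\kappa^k\|O\|$. Under either theorem, the root mean square of this estimator is therefore at most a constant times $E_0^2$. The variance divided by $E_0^2$ can be estimated to accuracy $\varepsilon$ with $O(\varepsilon^{-2})$ runs, independently of $L$.

### B. Size of the constants

Reading the quoted couplings as cyclic frequencies gives $J\simeq2\pi\times0.74$ MHz. With $\delta=2\pi\times23$ MHz and $\Omega\simeq2\pi\times19$ MHz, as available in Ref. [5], the sequence of Sec. III B takes about 22 ns for square pulses. Hence $JT\simeq0.1$, about ten times our threshold. Meeting the threshold with these pulses would require interatomic distances slightly more than twice as large.

At any fixed $L$, the estimator $\mathcal RM^{-1}O$ remains exactly unbiased beyond the threshold, except at isolated values of the overall coupling scale. Indeed, $\det M$ is analytic in that scale and equals one at zero coupling. We have not proved a uniform variance bound for it in this regime.

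The constants in Theorems 2 and 3 are far too large for an experimental budget. These theorems establish scaling: in particular, a weak drive is no obstacle in principle to exact, size-independent estimation in finite-range chains.

## V. Conclusion

Randomized measurements under always-on interactions can be made exactly unbiased, with a variance that does not grow with the array. Below a constant value of $JT$, this holds in any geometry, requires only classical post-processing, and approaches the ideal sampling cost as $JT\to0$. In finite-range chains, no condition on the ratio of interaction to drive is needed.

The exact statements assume calibrated couplings and pulses, and independent readout errors. They do not cover unrecorded shot-to-shot fluctuations. Two questions remain open: how far the threshold can be raised for specific pulses, and whether exact estimation at size-independent cost is possible with arbitrarily weak drives in two dimensions.
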